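\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\kh}{k[[\hbar]]}
\newcommand{\rh}{\rightharpoonup}
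\newcommand{\lh}{\leftharpoonup}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title[Quantum groups with solvable dual]{The Prime Spectrum of a Quantum Group with Solvable Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Poisson algebraic group having a faithful representation that extends to its Drinfeld double. We construct an affine Hopf algebra $A$ with semi-classical limit $\OO(G)$, and prove that all prime ideals of $A$ are completely prime if and only if the dual Lie algebra $\fg^*$ is solvable. In that case $A$ is noetherian, every ideal of $A$ is polynormal, the prime spectrum is catenary, and the Dixmier--Moeglin equivalence holds. The group need not be reductive, its symplectic leaves need not be algebraic, and no torus action is used. Enveloping algebras of solvable Lie algebras and generic quantized coordinate rings of semisimple groups are special cases.
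\end{abstract}

\maketitle

\section{Introduction}

The usual approach to the prime ideals of a quantized coordinate ring begins with a torus action that has finitely many invariant primes. The stratification theory of Goodearl and Letzter \cite{GLet,BGbook} then divides the spectrum into manageable pieces, and there is a parallel theory for Poisson algebras \cite{GoP}. The resemblance between the two theories led to the following conjecture.

\begin{conjecture}\label{conj}\cite[Conjecture~9.1]{Go}
The prime and primitive spectra of a generic quantized coordinate ring are compatibly homeomorphic to the Poisson prime and Poisson primitive spectra of its semi-classical limit.
\end{conjecture}

Fryer \cite{Fr} proved this for $SL_3$, using the framework of Brown and Goodearl \cite{BG15}. Her argument depends on a supply of normal elements in prime factors, and these are found one stratum at a time. The model for the conjecture is Mathieu's theorem on solvable Lie algebras \cite{Ma}. In that setting there is usually no suitable torus, but normal elements are again abundant.

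In fact these two families of algebras have much of their ring theory in common. They are noetherian and catenary, their primes are completely prime and are separated by normal elements, and they satisfy the Dixmier--Moeglin equivalence. For solvable Lie algebras this is work of Dixmier, McConnell, Gabber, Tauvel and others (see \cite{Dix,McC,Ta,GLen}). For $\OO_q(G)$ it is due to Joseph \cite{Jo}, Hodges, Levasseur and Toro \cite{HLT}, Brown and Goodearl \cite{BG96}, and Goodearl and Zhang \cite{GZ}. The proofs in the two cases are quite different.

Both families quantize Poisson algebraic groups $G$, and in both the \emph{dual} Lie algebra $\fg^*$ is solvable. We show that this one hypothesis accounts for all of the properties just listed. Etingof and Kazhdan \cite{EK,EK2} quantized every Poisson algebraic group, but the result is a topological Hopf algebra of formal power series. Our first task is therefore to find an ordinary Hopf algebra inside it. Let $k$ be algebraically closed of characteristic zero, and let $K$ be an algebraically closed field containing $k((\hbar))$.

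\begin{theorem}\label{main}
\textup{(Proposition~\ref{flat}, Theorems~\ref{polynormal}, \ref{DME}, \ref{catenary}, \ref{cp})}
Let $G$ be a connected affine Poisson algebraic group over $k$ having a faithful representation that extends to the double $\fg\oplus\fg^*$. Its Etingof--Kazhdan quantization contains a finitely generated flat Hopf $\kh$-algebra $\cA$ with semi-classical limit $\OO(G)$, and $A=\cA\otimes_{\kh}K$ is a domain. The following are equivalent:
\begin{enumerate}
\item[(a)] $\fg^*$ is solvable;
\item[(b)] every prime ideal of $A$ is completely prime;
\item[(c)] every finite-dimensional simple $A$-module is one-dimensional.
\end{enumerate}
When they hold, we also have:
\begin{enumerate}
\item $A$ is noetherian, Auslander--Gorenstein and Cohen--Macaulay, and $\GK A=\dim G$.
\item Every ideal of $A$ is generated by a normalizing sequence.
\item $spec(A)$ is catenary, and $ht(P)+\GK A/P=\dim G$ for every prime $P$.
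\item $A$ satisfies the Dixmier--Moeglin equivalence. A prime $P$ is primitive if and only if $A/P$ becomes simple after inverting one normal element.
\end{enumerate}
\end{theorem}

The hypothesis on representations holds whenever $G$ is quasitriangular, semisimple or unipotent, or has trivial centre (Remark~\ref{when}). The first of these cases gives the following.

\begin{corollary}\textup{(Example~\ref{twists})}
Let $G$ be any connected affine algebraic group. Let $r\in\mathfrak{s}\otimes\mathfrak{s}'$ solve the classical Yang--Baxter equation, where $\mathfrak{s}$ and $\mathfrak{s}'$ are solvable subalgebras of $\fg$. Then \textup{(b), (c)} and \textup{(1)--(4)} hold for the Hopf algebra obtained by twisting the product of $\OO(G)\otimes K$ by the Etingof--Kazhdan twist of $r$.
\end{corollary}

Outside the two classical families, the closest earlier results concern cocycle twists. Gelaki showed that two-sided twists of connected nilpotent groups, and one-sided twists of connected solvable groups, are noetherian domains \cite{Ge2,Ge3}. Yakimov proved polynormality for the torus-invariant primes of quantum Schubert cell algebras \cite{Ya}, whereas (2) applies to arbitrary ideals. Part (4) gives a new class of cases of the conjecture of Bell and Leung \cite{BL} that affine noetherian Hopf algebras of finite GK dimension satisfy the Dixmier--Moeglin equivalence.

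For a solvable Lie algebra, normal elements come from applying Lie's theorem to the adjoint action. To imitate this we need a quantum Lie theorem, which is proved in Section~\ref{sec:lift}. We must also deal with the fact that the adjoint action of $A$, constructed in Section~\ref{sec:A}, is not in general locally finite. In Section~\ref{sec:normal} we show that suitable twists of it are locally finite on enough elements to generate every ideal that is stable under a certain solvable group of translations, and then pass to arbitrary ideals. Complete primeness is proved in Section~\ref{sec:cp} by means of valuations. The use of an $R$-matrix to produce normal elements follows \cite{Jo,HLT}, and twisted adjoint actions were used for normal separation in $\OO_q(G)$ by Letzter \cite{Le}. The calculations with Verma modules extend those of \cite{EK}.

We do not prove Conjecture~\ref{conj} for these algebras. Note also that our parameter is formal, so for $\OO_q(G)$ itself the theorem concerns only transcendental $q$.

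\section{Background and Definitions}\label{sec:background}

We keep $k$ and $K$ as above, and fix an extension $v$ of the $\hbar$-adic valuation to $K$.

If $\tau$ is an automorphism of an algebra $R$, an element $y$ of an $R$-bimodule is \emph{$\tau$-normal} if $ya=\tau(a)y$ for all $a\in R$. A sequence $y_1,\dots,y_m$ in $R$ is \emph{normalizing} if each $y_i$ is normal modulo the ideal generated by its predecessors. An ideal generated by such a sequence is \emph{polynormal}. A prime $P$ of a noetherian $K$-algebra $R$ is \emph{rational} if the centre of $\Fract(R/P)$ is $K$. The \emph{Dixmier--Moeglin equivalence} says that the rational, primitive and locally closed primes coincide.

Let $G$ be a connected affine Poisson algebraic group with Lie bialgebra $\fg$. Put $\fl=\fg^*$, and let $\fd=\fg\oplus\fl$ be the double, with invariant form $(\ ,\ )$ and Casimir element $\Omega$. Since the Poisson structure is algebraic, the adjoint action of $\fg$ on $\fd$ integrates to a rational action of $G$.

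\begin{conditions}\label{conditions}
There is a finite-dimensional representation $\rho:\fd\to\mathfrak{gl}(V_0)$ whose restriction to $\fg$ is the differential of a faithful rational representation of $G$. We fix one, and enlarge it so that it is self-dual and has $k$ and $\fd$ as direct summands.
\end{conditions}

\begin{remark}\label{when}
If $G$ has trivial centre we can start from $V_0=\fd$. If $\fg$ is quasitriangular, as it always is when $G$ is semisimple, there is a Lie algebra retraction $\fd\to\fg$, so every representation of $G$ extends. If $G$ is unipotent, take a faithful representation of $\fd$ in which ad-nilpotent elements act nilpotently \cite{Ho}. The condition fails for $\mathbb{G}_m^2\times\mathbb{G}_a$ with $\{x,y\}=xyz$ and $z$ Poisson central: there $\fd$ is nilpotent and $[\fd,\fd]$ contains the Lie algebra of the torus.
\end{remark}

\begin{notation}
Let $D$ and $L$ be the smallest closed subgroups of $GL(V_0)$ whose Lie algebras contain $\rho(\fd)$ and $\rho(\fl)$ respectively. They are connected, and $G,L\subseteq D$. Put
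\[C=G\cap L,\qquad \Lambda=X(L),\]
where $X(-)$ denotes the character group. An element of $\Lambda$ is determined by its differential on $\fl$, so we also regard it as an element of $\fl^*=\fg$. By a \emph{$D$-module} we always mean a finite-dimensional rational representation of $D$.
\end{notation}

The group $D$ acts on the summand $\fd$ of $V_0$, preserving the bracket and the form, and $\rho$ is $D$-equivariant. As $G$ preserves $\fg$ and $L$ preserves $\fl$, the group $C$ acts by automorphisms of the Manin triple $(\fd,\fg,\fl)$.

\begin{lemma}\label{groups}\
\begin{enumerate}
\item $G\cdot L$ is open in $D$, and $\Lie D=\rho(\fd)+\Lie L$.
\item If $\alpha\in\fg$ is a character of $\fl$, then $[\alpha,\fl]\subseteq\fl$. The elements of $\Lambda$ commute in $\fg$.
\item If $\fl$ is solvable, then $C=C_s\times U$ with $C_s$ diagonalizable and $U$ unipotent, and the restriction $\Lambda\to X(C)$ is surjective.
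\end{enumerate}
\end{lemma}

\begin{proof}
We use Chevalley's theorem that a linear Lie algebra and its algebraic hull have the same derived algebra.

(1) The space $\Lie G+\Lie L$ contains $\rho(\fd)$, and hence contains $\Lie[D,D]$. It is therefore the Lie algebra of the closed subgroup $G\cdot L\cdot[D,D]$, which must be $D$.

(2) For $\xi,\eta\in\fl$ we have $([\alpha,\xi],\eta)=(\alpha,[\xi,\eta])=0$, which proves the first claim. Thus $\rho(\alpha)$ is tangent to the normalizer of $L$. The identity component of this normalizer acts trivially on $\Lambda$. So for $\beta\in\Lambda$ we get $([\beta,\alpha],\xi)=\beta([\alpha,\xi])=0$ for all $\xi\in\fl$.

(3) As a subgroup of the connected solvable group $L$, we have $C=C_s\ltimes U$ with $C_s$ in a maximal torus of $L$. This gives the surjectivity. Suppose $x\in\Lie U$ is a $C_s$-eigenvector of non-trivial weight. Then $x\in\Lie[L,L]\subseteq\rho(\fl)$, so $x=\rho(x_+)=\rho(x_-)$ for some $x_+\in\fg$, $x_-\in\fl$ of that same weight. The element $x_+-x_-\in\ker\rho$ is central in $\fd$, hence fixed by $D$, hence zero. Since $\fg\cap\fl=0$, we obtain $x=0$.
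\end{proof}

We next recall the construction of Etingof and Kazhdan. Fix a Drinfeld associator $\Phi$ over $\mathbb{Q}$ \cite{Dr}. It is the exponential of a Lie series in two variables with no linear term. The \emph{Drinfeld category} has the $\fd$-modules as objects, with $\Hom(V,W)=\Hom_{\fd}(V,W)[[\hbar]]$, the usual tensor product, and associativity constraint $\Phi(\hbar\Omega_{12},\hbar\Omega_{23})$. We suppress the constraint when composing morphisms.

Let $M_+$ and $M_-$ be induced to $\fd$ from the trivial modules of $\fg$ and $\fl$ respectively. Define $i_\pm:M_\pm\to M_\pm\otimes M_\pm$ by $1\mapsto1\otimes1$. The $U(\fd)$-module $M_+\otimes M_-$ is free on $1\otimes1$. Hence $\Hom(M_+\otimes M_-,V)=V[[\hbar]]$, and the elements of $\UU=U(\fd)[[\hbar]]$ act on this space as precompositions with endomorphisms of $M_+\otimes M_-$.

\begin{theorem}\label{EK}\cite[\S\S2--4]{EK}
There are elements $J\in\UU\widehat\otimes\UU$ and $Q\in\UU$, both $\equiv1$ modulo $\hbar$, with the following properties. Write $\Delta_0$ and $S_0$ for the usual coproduct and antipode.
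\begin{enumerate}
\item $\Delta=J^{-1}\Delta_0J$ and $S=Q^{-1}S_0Q$ make $\UU$ a quasitriangular topological Hopf algebra. Its $R$-matrix satisfies $\cR\equiv1+\hbar r$ modulo $\hbar^2$, where $r\in\fg\otimes\fl$ is the canonical element.
\item The sets of endomorphisms
\begin{align*}
\UU_+&=\{(1\otimes x)(i_+\otimes1): x\in\Hom(M_+\otimes M_-,M_-)\},\\
\UU_-&=\{(x\otimes1)(1\otimes i_-): x\in\Hom(M_+\otimes M_-,M_+)\}
\end{align*}
are Hopf subalgebras of $\UU$, quantizing the Lie subbialgebras $\fg$ and $\fl$ of $\fd$. Moreover $\cR\in\UU_+\widehat\otimes\UU_-$.
\end{enumerate}
\end{theorem}

These objects are built canonically from $\Phi$ and the Manin triple. In particular $C$ fixes $J$, $Q$ and $\cR$, and it normalizes $\UU_\pm$.

\section{Lifting homomorphisms, and a quantum Lie theorem}\label{sec:lift}

An $\fl$-submodule of a $D$-module has no evident deformation to a $\UU_-$-submodule. We shall see that homomorphisms can be deformed, and that this is sufficient for our purposes.

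Let $\mathfrak{c}\subseteq\fg$ be an additive group of characters of $\fl$ which commute with one another in $\fg$. We will take $\mathfrak{c}$ to be either $\Lambda$ or cyclic. For $\alpha\in\mathfrak{c}$ put $M^\alpha=U(\fd)\otimes_{U(\fl)}k_\alpha$, with generator $1_\alpha$. Define
\[i_{\alpha,\beta}:M^{\alpha+\beta}\to M^\alpha\otimes M^\beta,\qquad 1_{\alpha+\beta}\mapsto1_\alpha\otimes1_\beta.\]

\begin{lemma}\label{coass}
For $\alpha,\beta,\gamma\in\mathfrak{c}$ we have $(i_{\alpha,\beta}\otimes1)i_{\alpha+\beta,\gamma}=(1\otimes i_{\beta,\gamma})i_{\alpha,\beta+\gamma}$ in the Drinfeld category.
\end{lemma}

\begin{proof}
We must show that the associator fixes $w=1_\alpha\otimes1_\beta\otimes1_\gamma$. We have $[\alpha,\fl]\subseteq\fl$ and $\beta([\alpha,\fl])=0$, so $\alpha1_\beta$ is an $\fl$-eigenvector of weight $\beta$. There is therefore a $\fd$-endomorphism $E_\alpha$ of $M^\beta$ with $E_\alpha1_\beta=\alpha1_\beta$. These endomorphisms commute with one another, and
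\[\Omega(1_\alpha\otimes1_\beta)=\beta1_\alpha\otimes1_\beta+1_\alpha\otimes\alpha1_\beta=(E_\beta\otimes1+1\otimes E_\alpha)(1_\alpha\otimes1_\beta).\]
Thus $\Omega_{12}w=Ew$ and $\Omega_{23}w=E'w$, for operators $E,E'$ that commute with each other and with $\Omega_{12},\Omega_{23}$. It follows that $\Phi(\hbar\Omega_{12},\hbar\Omega_{23})w=\Phi(\hbar E,\hbar E')w=w$.
\end{proof}

For a $D$-module $V$ and $\alpha\in\mathfrak{c}$, put
\[F_\alpha(V)=\Hom(M_+\otimes M^\alpha,V).\]
By the PBW theorem $M_+\otimes M^\alpha$ is free on $1\otimes1_\alpha$, so $F_\alpha(V)=V[[\hbar]]$ as a $\kh$-module. We let the element $(x\otimes1)(1\otimes i_-)$ of $\UU_-$ act by precomposition with $(x\otimes1)(1\otimes i_{0,\alpha})$. By Lemma~\ref{coass}, the composite of the endomorphisms attached to $x$ and $y$ is the one attached to $x(y\otimes1)(1\otimes i_-)$, whatever $\alpha$ may be. So this is an action. Modulo $\hbar$ it gives the $\fl$-module $V\otimes k_{-\alpha}$, and for $\alpha=0$ it is the restriction of the action of $\UU$.

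An $\fl$-homomorphism $f:V\otimes k_\beta\to W$ extends uniquely to a $\fd$-homomorphism $\hat f:V\otimes M^\beta\to W$. We define its \emph{lift} to be
\[\tilde f:F_\alpha(V)\to F_{\alpha+\beta}(W),\qquad \varphi\mapsto\hat f(\varphi\otimes1)(1\otimes i_{\alpha,\beta}),\]
and we use the same definition for power series of homomorphisms.

\begin{proposition}\label{lift}\
\begin{enumerate}
\item $\tilde f$ is $\UU_-$-linear, and $\tilde f\equiv f$ modulo $\hbar$.
\item Let $\fb\supseteq\fl$ be a subalgebra of $\fd$, and let $\beta,\gamma$ be characters of $\fb$ whose restrictions lie in $\mathfrak{c}$. If $f:V\otimes k_\beta\to W$ and $f':W\otimes k_\gamma\to Z$ are $\fb$-homomorphisms, then $\tilde f'\tilde f$ is the lift of an element of $\Hom_{\fb}(V\otimes k_{\beta+\gamma},Z)[[\hbar]]$ with constant term $f'f$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The congruence is clear. By Lemma~\ref{coass}, applying $\tilde f$ and the element attached to $x$ in either order sends $\varphi$ to
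\[\hat f(\varphi\otimes1)(x\otimes1\otimes1)\big(1\otimes(i_{0,\alpha}\otimes1)i_{\alpha,\beta}\big).\]

(2) By Lemma~\ref{coass} again, $\tilde f'\tilde f=\tilde g$, where $\hat g=\hat f'(\hat f\otimes1)(1\otimes i_{\beta,\gamma})$. Let $N^\beta=U(\fd)\otimes_{U(\fb)}k_\beta$, a quotient of $M^\beta$. The maps $\hat f$ and $\hat f'$ factor through $V\otimes N^\beta$ and $W\otimes N^\gamma$, and $i_{\beta,\gamma}$ descends to a map $N^{\beta+\gamma}\to N^\beta\otimes N^\gamma$. The associativity constraint is natural, so $\hat g$ factors through $V\otimes N^{\beta+\gamma}$, as required.
\end{proof}

\begin{corollary}\label{eigen}\
\begin{enumerate}
\item Every character $\mu$ of $\fl$ deforms to a character $\chi_\mu:\UU_-\to\kh$ with the following property. In any $D$-module $V$, the $\fl$-eigenvectors $w$ of weight $\mu$ lift linearly to $\chi_\mu$-eigenvectors $\tilde w\in V[[\hbar]]$, and these span the $\chi_\mu$-eigenspace of $V\otimes K$. If $C$ fixes $\mu$, then $w\mapsto\tilde w$ commutes with $C$. The same holds for $\fg$ and $\UU_+$.
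\item Every $\mu\in X(G)$ deforms to a character $\theta_\mu$ of $\UU_+$ with the following property. If $Y,V$ are $D$-modules and $T:Y\to V$ satisfies $Tg=\mu(g)gT$ for $g\in G$, then $T$ lifts to $\tilde T:Y[[\hbar]]\to V[[\hbar]]$ with
\[\tilde Tu=\theta_\mu(u_1)u_2\tilde T\quad(u\in\UU_+),\qquad \tilde Tc=\mu(c)c\tilde T\quad(c\in C).\]
The character $\theta_0$ is the counit.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\chi_\mu$ be the character of $F_{-\mu}(k)$. Regard $w$ as a map $k_\mu\to V$, and let $\tilde w$ be the image of $1$ under its lift $F_{-\mu}(k)\to F_0(V)$. This construction commutes with automorphisms of the Manin triple. The $\chi_\mu$-eigenvectors form a direct summand of $V[[\hbar]]$ whose reduction consists of $\mu$-eigenvectors, so the $\tilde w$ span it. For $\fg$, reverse the order of the tensor factors in all of the preceding arguments.

(2) Apply (1) to the $\fg$-eigenvector $T\in V\otimes Y^*$, which has weight $-\mu$. The elements $J$ and $Q$ identify $(V\otimes Y^*)[[\hbar]]$ with $\Hom_k(Y,V)[[\hbar]]$, on which $u$ acts by $T\mapsto u_1TS(u_2)$. This identification commutes with $C$ and is the usual one modulo $\hbar$. Now take $\theta_\mu=\chi_{-\mu}^{-1}$.
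\end{proof}

\begin{theorem}\label{Lie}
Suppose that $\fl$ is solvable. For every $D$-module $V$, the $\UU_-$-module $V((\hbar))$ has a complete flag of submodules, and the factors are characters $\chi_\alpha$ with $\alpha\in\Lambda$. Moreover $\chi_\alpha\chi_\beta=\chi_{\alpha+\beta}$ for $\alpha,\beta\in\Lambda$.
\end{theorem}

\begin{proof}
We may assume that $V$ is irreducible, so it is a module for the reductive quotient of $D$. Choose a Borel subgroup $B\supseteq L$ of $D$, and put $\fb=\rho^{-1}(\Lie B)$. By Lemma~\ref{groups}(1) we have $\Lie B=\rho(\fb)+\Lie L$, so $\fb$-homomorphisms between rational $B$-modules are $B$-homomorphisms. Choose a maximal torus in $B$, and a total group order on $X(B)$ for which the positive roots of the reductive quotient are positive.

Let $Y$ be the irreducible $D$-module with lowest weight vector $y$ of weight $-\nu$. It is generated over $B$ by $y$, subject to the relations $e_i^{\langle\nu,\alpha_i^\vee\rangle+1}y=0$. Take $\nu$ so dominant that these relations hold for every vector of $V$ and $V^*$. For each $w\in V$ of weight $\mu$ and each $\xi\in V^*$ of weight $-\mu'$, we then have $B$-homomorphisms
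\[f_w:Y\otimes k_{\nu+\mu}\to V,\qquad f^\xi:V\otimes k_{\nu-\mu'}\to Y^*\]
with $f_w(y)=w$ and $\langle f^\xi(-),y\rangle=\xi$. Consider their lifts
\[F_{-\nu-\mu}(Y)\xrightarrow{\ \tilde f_w\ }F_0(V)\xrightarrow{\ \tilde f^\xi\ }F_{\nu-\mu'}(Y^*).\]
By Proposition~\ref{lift}, the composite is the lift of a series of $B$-homomorphisms $Y\otimes k_{2\nu+\mu-\mu'}\to Y^*$. Such a homomorphism is determined by the image of $y$, which has weight $\nu+\mu-\mu'$. The highest weight of $Y^*$ is $\nu$, so
\begin{equation}\label{vanish}\tilde f^\xi\tilde f_w=0\quad\text{if }\mu>\mu'.\end{equation}
If $\mu=\mu'$, the space of these homomorphisms is spanned by $qp$, where $p:Y\otimes k_\nu\to k$ and $q:k_\nu\to Y^*$ are the non-zero $B$-maps. By Proposition~\ref{lift}(2), $\tilde q\tilde p$ is a unit multiple of the lift of $qp$. In this case, therefore, $\tilde f^\xi\tilde f_w$ is a multiple of $\tilde q\tilde p$, which factors through $F_{-\mu}(k)$.

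Now invert $\hbar$. Let $V_{\geq\mu}\subseteq V((\hbar))$ be the sum of the images of the $\tilde f_w$ with $w$ of weight at least $\mu$, and define $V_{>\mu}$ similarly. Let $d$ be the total multiplicity in $V$ of the weights $\geq\mu$. Reduction modulo $\hbar$ shows that $\dim V_{\geq\mu}\geq d$, and also that the common kernel of the $\tilde f^\xi$ with $\mu'<\mu$ has dimension at most $d$. By \eqref{vanish}, $V_{\geq\mu}$ is equal to this common kernel. In the same way $V_{>\mu}$ is the common kernel of the $\tilde f^\xi$ with $\mu'\leq\mu$. The $\tilde f^\xi$ with $\mu'=\mu$ therefore embed $V_{\geq\mu}/V_{>\mu}$ in a direct sum of copies of $\chi_{\mu|_L}$. This proves the first statement.

Every element of $\Lambda$ is the restriction of a weight of some $D$-module, so every $\chi_\alpha$ occurs as a factor. Hence $\chi_\alpha\chi_\beta$ occurs in a tensor product, and equals $\chi_\gamma$ for some $\gamma\in\Lambda$. Reducing modulo $\hbar$ gives $\gamma=\alpha+\beta$.
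\end{proof}

\section{The quantized coordinate ring of $G$}\label{sec:A}

Put $\cH=\OO(D)\otimes\kh$. It is spanned by the matrix coefficients $c_{\xi,w}$ of the modules $V[[\hbar]]$, where $V$ is a $D$-module. By the minimality of $D$ it embeds in the dual of $\UU$, and so it is a Hopf algebra with bijective antipode. Its coproduct is that of $\OO(D)$, and its product is
\[c_{\xi,w}\,c_{\xi',w'}=c_{(\xi\otimes\xi')J^{-1},\,J(w\otimes w')}.\]
Let $\cH_n$ be spanned by the coefficients of $V_0^{\otimes n}$. These subcoalgebras filter $\cH$, and $\cH_m\cH_n=\cH_{m+n}$.

\begin{definition}
Let $\cA$ be the image of $\cH$ under restriction of functions to $\UU_+$. Put $H=\cH\otimes_{\kh}K$ and $A=\cA\otimes_{\kh}K$.
\end{definition}

We will use the fact that a countably generated torsion-free $\kh$-module $N$ with $\bigcap_n\hbar^nN=0$ is free \cite[\S16]{Kap}.

\begin{proposition}\label{flat}
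$\cA$ is a finitely generated Hopf algebra which is free over $\kh$, and $\cA/\hbar\cA\cong\OO(G)$ as Poisson Hopf algebras. The algebra $A$ is a domain.
\end{proposition}

\begin{proof}
The first statement holds because $\cA$ is generated by the image of $\cH_1$ and consists of $\kh$-valued functions on the Hopf algebra $\UU_+$. Since $\UU_+$ quantizes $\fg$, there are surjections $\OO(D)\to\cA/\hbar\cA\to\OO(G)$, the second of which is Poisson.

By Chevalley's theorem, $G$ is the stabilizer of a line $kw$ in some $D$-module. Its ideal in $\OO(D)$ is then generated by the $c_{\xi,w}$ with $\xi(w)=0$. Lift $w$ to a $\UU_+$-eigenvector $\tilde w$, and lift $\xi$ to a functional $\tilde\xi$ vanishing on $\tilde w$. The function $c_{\tilde\xi,\tilde w}$ is zero on $\UU_+$, so $c_{\xi,w}$ maps to zero in $\cA/\hbar\cA$. This proves the isomorphism.

Any non-zero element of $A$ can be scaled so that its coordinates in a basis of $\cA$ have minimum valuation $0$. It then has non-zero reduction in the tensor product of $\OO(G)$ with the residue field of $v$. That ring is a domain, so $A$ is one as well.
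\end{proof}

\begin{example}\label{twists}
Suppose that $\fg$ is quasitriangular with $r$-matrix $r_0$, and choose $V_0$ to contain the pullback of a faithful $G$-module along the retraction $\fd\to\fg$. The coefficients of pulled-back modules form a Hopf subalgebra $\cH'\subseteq\cH$. It is $\OO(G)\otimes\kh$ with its product twisted by the image of $J$. Every $D$-module is isomorphic over $G$ to a pulled-back module, and hence also over $\UU_+$ by Corollary~\ref{eigen}(2). Thus $\cH'\to\cA$ is a surjection of free modules which is bijective modulo $\hbar$, and so $\cA\cong\cH'$.

The two legs of $r_0$ give a homomorphism $\fg^*\to\fg\oplus\fg$ with abelian kernel. So $\fg^*$ is solvable when $r_0\in\mathfrak{s}\otimes\mathfrak{s}'$ with $\mathfrak{s},\mathfrak{s}'$ solvable. This covers the standard and multiparameter structures on semisimple groups, and all triangular structures with solvable support.
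\end{example}

We write $u\rh f=f_1\langle f_2,u\rangle$ and $f\lh u=\langle f_1,u\rangle f_2$. For $a\in H$ put
\[\ell(a)=(a\otimes\mathrm{id})(\cR)\in\UU_-\otimes K.\]
The map $\ell$ is an algebra homomorphism, and it factors through $A$. The relation $\cR\Delta=\Delta^{op}\cR$ says that
\begin{equation}\label{RTT}a_2\,\big(f\lh\ell(a_1)\big)=\big(\ell(a_2)\rh f\big)\,a_1\qquad(a,f\in H).\end{equation}

\begin{lemma}\label{dense}
For every $D$-module $V$, the algebras $\ell(H)$ and $\UU_-\otimes K$ have the same image in $\End(V\otimes K)$.
\end{lemma}

\begin{proof}
The elements $\hbar^{-1}(\ell(a)-\varepsilon(a))$, for $a\in\cH$, lie in $\UU_-$ and their reductions span $\fl$. They therefore generate an $\hbar$-adically dense subalgebra. Every $\kh$-submodule of $\End(V)[[\hbar]]$ is closed, and the lemma follows.
\end{proof}

From now on \textbf{we assume that $\fl$ is solvable}, except in the converse direction of Theorem~\ref{cp}.

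For $\alpha\in\Lambda$, the element $\kappa_\alpha=(\mathrm{id}\otimes\chi_\alpha)(\cR)$ of $\UU_+$ is group-like. It commutes with $C$, and $\kappa_\alpha\kappa_\beta=\kappa_{\alpha+\beta}$ by Theorem~\ref{Lie}. Hence the winding automorphisms
\[\tau_{\alpha,\beta}(a)=\kappa_\alpha^{-1}\rh a\lh\kappa_\beta\qquad(\alpha,\beta\in\Lambda)\]
form a finitely generated abelian group $\Gamma$, which acts on $H$ and on $A$.

\begin{proposition}\label{noeth}
The rings $\cA$, $H$ and $A$ are noetherian. For the filtration induced by the $\cH_n$, the algebra $\gr A$ is connected and noetherian, and it is generated by a normalizing sequence of elements of degree one.
\end{proposition}

\begin{proof}
By Theorem~\ref{Lie}, $\cH_1$ has a basis $f_1,\dots,f_m$ in which both actions $\rh$ and $\lh$ of $\UU_-$ are triangular. Let $\chi_\alpha$ and $\chi_\beta$ be their respective diagonal entries at $f_j$. The relations \eqref{RTT} are homogeneous, so they hold in the Rees ring $\bigoplus_n\cH_n$. Modulo $f_1,\dots,f_{j-1}$ they read
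\[(a\lh\kappa_\beta)f_j=f_j(\kappa_\alpha\rh a).\]
So the $f_j$ form a normalizing sequence in degree one, with quotient $\kh$. An $\mathbb{N}$-graded ring is noetherian if its quotient by a homogeneous normal element of positive degree is noetherian \cite[Lemma~8.2]{ATV}. Therefore the Rees ring is noetherian, and the same argument applies over $K$. All the rings in the statement are quotients of these two.
\end{proof}

\section{Normal elements and the Dixmier--Moeglin equivalence}\label{sec:normal}

Since $C$ commutes with $J$, evaluation at $c\in C$ is a character of $H$. So $C$ acts rationally on $H$ by the algebra automorphisms $c\cdot f=c\rh f$, and this action commutes with $\Gamma$. When $C$ acts on a $K$-algebra we regard it as an algebraic group over $K$.

It is convenient to work with a Hopf algebra between $H$ and $A$. Let $A^\sharp$ be the quotient of $H$ by the functions that vanish on $\UU_+C$, and let $\pi:H\to A^\sharp$ be the quotient map. As $C$ normalizes $\UU_+$, the algebra $A^\sharp$ is a Hopf algebra. It carries commuting actions of $C$ and $\Gamma$, and $A$ is a quotient of it. For $\alpha\in\Lambda$ put
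\[H_\alpha=\{f\in H:u\rh f=\chi_\alpha(u)f\text{ for all }u\in\UU_-\}.\]
Then $H_\alpha H_\beta\subseteq H_{\alpha+\beta}$. By Corollary~\ref{eigen}(1), $H_\alpha$ consists of $C$-eigenvectors of weight $\alpha|_C$. On $H_\alpha$ a twist of the adjoint action is locally finite, as the proof of the next lemma shows.

\begin{lemma}\label{adjoint}
Let $I$ be an ideal of $H$. Then $I\cap H_\alpha$ is stable under $\lh\UU_-$. If $f\in H_\alpha$ is a $\chi_\beta$-eigenvector for this action modulo $I$, then $f$ is $\tau_{\alpha,\beta}$-normal in $H/I$.
\end{lemma}

\begin{proof}
For $f\in H_\alpha$, equation \eqref{RTT} becomes $a_2(f\lh\ell(a_1))=f(\kappa_\alpha\rh a)$. This gives the second claim. It also gives
\[f\lh\ell(a)=S^{-1}(a_2)\,f\,(\kappa_\alpha\rh a_1)\in HfH,\]
so the first claim follows from Lemma~\ref{dense}.
\end{proof}

We next show that the spaces $H_\alpha$ are large. This is where we use the openness of $G\cdot L$.

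\begin{proposition}\label{large}
There are $\lambda\in\Lambda$ and group-like elements $\vartheta_N\in\pi(H_{N\lambda})$, for $N\geq0$, with the following property. If $\alpha\in\Lambda$ and $f\in H$ is a $C$-eigenvector of weight $\alpha|_C$, then
\[\vartheta_N\,\pi(f)\in\pi(H_{N\lambda+\alpha})\qquad\text{for all large }N.\]
\end{proposition}

\begin{proof}
The Picard group of $D$ is finite. So there is $s\in\OO(D)$, with $s(1)=1$, whose zero set is the union of the divisors in $D\setminus G\cdot L$. These divisors are stable under the connected group $G\times L$. An invertible function on a connected algebraic group is a scalar multiple of a character, and hence
\[s(gxl)=\mu(g)s(x)\lambda(l)\qquad(g\in G,\ x\in D,\ l\in L)\]
for some $\mu\in X(G)$ and $\lambda\in\Lambda$. These characters agree on $C$.

Let $V$ be a $D$-module, and let $V'\subseteq V$ be the $C$-eigenspace of weight $\alpha|_C$. For $w\in V'$, the formula $gl\mapsto\alpha(l)gw$ defines a regular map $G\cdot L\to V$. For large $N$ its product with $s^N$ has no poles, and so extends to a map $\sigma_w:D\to V$. This map satisfies
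\[\sigma_w(gxl)=\mu(g)^N\,(N\lambda+\alpha)(l)\;g\sigma_w(x).\]
Let $Y$ be the dual of the span of all left translates of the components of the $\sigma_w$, and let $y\in Y$ be evaluation at $1$. Then $y$ is an $L$-eigenvector of weight $N\lambda+\alpha$. Also $\sigma_w(x)=T_w(xy)$ for a linear map $T_w:Y\to V$ with $T_wg=\mu(g)^NgT_w$ and $T_w(y)=w$.

Use Corollary~\ref{eigen} to lift $y$ for $\UU_-$ and to lift $T_w$ for $\UU_+$. Since both lifts respect $C$-weights, $\tilde T_w(\tilde y)$ lies in $V'[[\hbar]]$. It is congruent to $w$ modulo $\hbar$, so these vectors span $V'[[\hbar]]$. Let $\vartheta_N$ be the function $uc\mapsto\theta_{N\mu}(u)\mu(c)^N$ on $\UU_+C$. For $\xi\in V^*$, Corollary~\ref{eigen}(2) gives the following equality of functions on $\UU_+C$:
\[\vartheta_N\,\pi\big(c_{\xi,\tilde T_w(\tilde y)}\big)=\pi\big(c_{\xi\tilde T_w,\tilde y}\big)\in\pi(H_{N\lambda+\alpha}).\]

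When $V=k$ and $\alpha=0$, every $N\geq0$ is allowed, and we obtain $\vartheta_N\in\pi(H_{N\lambda})$. This element is group-like because it is multiplicative on $\UU_+C$. Finally, every $f$ as in the statement is a $K$-linear combination of coefficients $c_{\xi,w}$ with $w\in V'$, for a suitable $V$.
\end{proof}

Recall that $U$ is the unipotent part of $C$. Every finite-dimensional rational $U$-module $E$ is a quotient of a $D$-module \cite{BHM}. It follows that
\begin{equation}\label{observable}\mathrm{id}\otimes\varepsilon:(E\otimes H)^U\longrightarrow E\quad\text{is surjective.}\end{equation}
Indeed, if $p:Y\to E$ is such a quotient map and $y\in Y$, then $x\mapsto p(x^{-1}y)$ is an invariant element with value $p(y)$ at $1$.

\begin{proposition}\label{stable}
If $I\supsetneq I'$ are $C$-stable ideals of $A^\sharp$, then $I/I'$ contains a non-zero $\tau$-normal element for some $\tau\in\Gamma$.
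\end{proposition}

\begin{proof}
Put $\hat I=\pi^{-1}(I)$. Let $a\in\hat I$, and let $E$ be the $U$-module that it generates. By \eqref{observable} there is an invariant $\sum e_i\otimes h_i\in E\otimes H$ with $\sum\varepsilon(h_i)e_i=a$. The operators $\lh\xi$, for $\xi\in H^*$, commute with $U$. Hence $\sum e_i(h_i)_2\otimes(h_i)_1$ lies in $\hat I^U\otimes H$, and
\[a=\sum e_i\,(h_i)_2\,S^{-1}\big((h_i)_1\big)\in\hat I^UH.\]
The space $\hat I^U$ is spanned by $C$-eigenvectors, and the $\vartheta_N$ are units. So by Proposition~\ref{large}, $I$ is generated by its intersections with the spaces $\pi(H_\alpha)$.

Choose $\alpha$ with $\hat I\cap H_\alpha\neq\pi^{-1}(I')\cap H_\alpha$. By Lemma~\ref{adjoint}, the quotient of these two spaces is a locally finite module for $\lh\UU_-$. It contains a $\chi_\beta$-eigenvector for some $\beta$, by Theorem~\ref{Lie}. The image of this eigenvector in $I/I'$ is non-zero and $\tau_{\alpha,\beta}$-normal.
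\end{proof}

We can now remove the assumption of $C$-stability.

\begin{theorem}\label{polynormal}
For any ideals $I\supsetneq I'$ of $A$, the quotient $I/I'$ contains a non-zero $\tau$-normal element for some $\tau\in\Gamma$. In particular every ideal of $A$ is polynormal.
\end{theorem}

\begin{proof}
It is enough to prove the first statement for $A^\sharp$. Let $M=A^\sharp\otimes\OO(C)$, viewed as a space of functions $C\to A^\sharp$. Make it a $C$-equivariant $A^\sharp$-bimodule by setting
\[(amb)(c)=(c\cdot a)\,m(c)\,(c\cdot b),\qquad(c'\cdot m)(c)=m(cc').\]
The scalar-valued functions commute with $A^\sharp$. Any basis of $\OO(C)$ is a basis of $M$ as a left $A^\sharp$-module, because replacing $m$ by $c\mapsto c\cdot m(c)$ is a bijection of $M$.

Since $C$ lies in a connected solvable group, $\OO(C)$ has a basis $\varphi_1,\varphi_2,\dots$ whose initial segments span $C$-submodules. Put $M_n=\sum_{i\leq n}A^\sharp\varphi_i$. Then $M_n/M_{n-1}$ is the bimodule $A^\sharp$, with the action of $C$ twisted by a character.

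Let $N\supsetneq N'$ be the spaces of functions with values in $I$ and $I'$ respectively. They are $C$-stable sub-bimodules of $M$. Take the least $n$ such that $N\cap M_n\neq N'\cap M_n$. The images of these two intersections in $M_n/M_{n-1}$ are $C$-stable ideals $I_1$ and $I_2$ of $A^\sharp$. By the choice of $n$,
\[I_1/I_2\cong(N\cap M_n)/(N'\cap M_n)\subseteq N/N'.\]
Proposition~\ref{stable} now gives a non-zero $\tau$-normal element $m\in N/N'$. Choose $c\in C$ with $m(c)\neq0$ in $I/I'$. Then $m(c)(c\cdot a)=(c\cdot\tau(a))m(c)$ for all $a$. As $c$ commutes with $\tau$, the element $m(c)$ is $\tau$-normal.

For the last statement, begin with $I'=0$ and enlarge $I'$ repeatedly by such elements. The process stops because $A$ is noetherian.
\end{proof}

The finite generation of $\Gamma$ now takes over the role usually played by the finiteness of the set of torus-invariant primes.

\begin{theorem}\label{DME}
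For a prime ideal $P$ of $A$ the following are equivalent: $P$ is locally closed; $P$ is primitive; $P$ is rational; $(A/P)[y^{-1}]$ is simple for some non-zero normal element $y\in A/P$.
\end{theorem}

\begin{proof}
The field $K$ is uncountable and $A$ is affine and noetherian. Hence locally closed primes are primitive, and primitive ideals are rational \cite[II.7]{BGbook}. The last condition clearly implies the first.

Suppose that $P$ is rational. Non-zero normal elements of $A/P$ are regular. So the set $\Sigma$ of those $\tau\in\Gamma$ for which $A/P$ has a non-zero $\tau$-normal element is a submonoid of $\Gamma$. If $z$ and $z'$ are both non-zero and $\tau$-normal, then $z^{-1}z'$ is central in $\Fract(A/P)$, and hence is a scalar.

Choose $\tau_1,\dots,\tau_m\in\Sigma$ generating the same subgroup as $\Sigma$, together with non-zero $\tau_i$-normal elements $y_i$. Put $y=y_1\cdots y_m$. By Theorem~\ref{polynormal}, any non-zero prime of $A/P$ contains a non-zero $\tau$-normal element $z$ with $\tau\in\Sigma$. Write $\tau\prod\tau_i^{a_i}=\prod\tau_i^{b_i}$ with $a_i,b_i\geq0$. Then $z\prod y_i^{a_i}$ is a non-zero scalar multiple of $\prod y_i^{b_i}$. The prime therefore contains some $y_i$, and so contains $y$. Thus $(A/P)[y^{-1}]$ is simple.
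\end{proof}

\begin{theorem}\label{catenary}
$A$ is Auslander--Gorenstein and Cohen--Macaulay, $spec(A)$ is catenary, and $ht(P)+\GK A/P=\GK A=\dim G$ for every prime $P$.
\end{theorem}

\begin{proof}
The ranks of the $\cH_n$ grow polynomially, so $\GK A$ is finite. By Theorem~\ref{polynormal}, $spec(A)$ is normally separated. By Proposition~\ref{noeth}, $\gr A$ is connected and noetherian, and each of its graded prime factors other than $K$ has a non-zero normal element of positive degree. Goodearl and Zhang \cite{GZ} show that a noetherian Hopf algebra with these properties is Auslander--Gorenstein and Cohen--Macaulay. By \cite[Theorem~1.6]{GLen}, a prime affine noetherian Auslander--Gorenstein Cohen--Macaulay algebra with finite GK dimension and normal separation is catenary and satisfies $ht(P)+\GK A/P=\GK A$. (Catenarity also follows from \cite[Theorem~0.1]{YZ}.)

Let $n=\dim G$. Reducing the filtration modulo $\hbar$ gives $\GK A\geq n$. For the reverse inequality, consider the noetherian $\cA$-modules $E^i=\Ext^i_{\cA}(\kh,\cA)$. The space $\Ext^i_{\OO(G)}(k,\OO(G))$ is $k$ for $i=n$ and zero otherwise, so there is an exact sequence
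\[0\to E^n\xrightarrow{\ \hbar\ }E^n\to k\to E^{n+1}\xrightarrow{\ \hbar\ }E^{n+1}\to0.\]
A surjective endomorphism of a noetherian module is injective, so $E^n$ is non-zero. It is also torsion-free, whence $\Ext^n_A(K,A)\neq0$. The Cohen--Macaulay property now gives $\GK A\leq n$.
\end{proof}

\section{Completely prime ideals}\label{sec:cp}

To show that prime factors of $A$ are domains, we need a property of domains that survives both taking leading terms and extending the centre. The following will serve.

\begin{definition}
A domain containing $\mathbb{Q}$ is \emph{good} if it has a valuation $w$, with values in a totally ordered abelian group and trivial on $\mathbb{Q}$, such that $w(ab-ba)>w(ab)$ for all $a,b\neq0$. The last condition says that the associated graded ring is commutative.
\end{definition}

Subrings of good rings are good, as are the quotient division rings of good Ore domains.

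\begin{lemma}\label{good}\
\begin{enumerate}
\item If $R$ is $\mathbb{N}$-filtered and $\gr R$ is good, then $R$ is good.
\item If $R$ is good, then so is any polynomial ring over $R$. So is any quantum torus over $R$ whose commutation parameters $q_{ij}$ are central units with $w(q_{ij}-1)>0$.
\item If $F$ is a good division ring and $c_1,\dots,c_m$ are non-zero central elements, then $F[z_1,\dots,z_m]/(z_i^{n_i}-c_i)$ has no non-zero nilpotent elements.
\item Let $R$ be a comodule algebra over a pointed Hopf algebra $E$, and let $R_0$ be its socle. Then $R$ has an $\mathbb{N}$-filtration for which $\gr R$ embeds in the algebra $\gr E\otimes R_0$, where $E$ has its coradical filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the valuation $a\mapsto(-\deg a,w(\gr a))$ with the lexicographic order. For (2), use the exponent of the least monomial, followed by the value of its coefficient.

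For (3), give $z_i$ the value $w(c_i)/n_i$, and filter by the minimum value of a term. The associated graded ring is $(\gr F)[z_1,\dots,z_m]/(z_i^{n_i}-\gr c_i)$. This is \'etale over a commutative domain, and so is reduced. Every non-zero element has a non-zero leading term, so (3) follows.

For (4), let $R_n$ be the preimage of $E_n\otimes R$ under the coaction. Coassociativity shows that the coaction maps $R_n$ into $\sum_iE_i\otimes R_{n-i}$. Projection to $(E_n/E_{n-1})\otimes R_0$ is multiplicative and has kernel $R_{n-1}$.
\end{proof}

Let $E$ be the image of $H$ under restriction of functions to $\UU_-$. By Theorem~\ref{Lie} it is a pointed Hopf algebra, and its group-like elements are the $\chi_\alpha$.

\begin{lemma}\label{grE}
$\gr E$ is good, for a valuation extending $v$.
\end{lemma}

\begin{proof}
The algebra $E$ and its coradical filtration are defined over $k((\hbar))$. Let $\cE$ consist of the functions in this $k((\hbar))$-form that take values in $\kh$. Then $\cE$ is free, and $\cE/\hbar\cE$ embeds in the commutative algebra $U(\fl)^*$. Consequently $\cE\otimes\cE$ is saturated among functions on $\UU_-\times\UU_-$, and $\cE$ is a Hopf algebra. Put $\cE_n=\cE\cap E_n$. The $\chi_\alpha$ are distinct modulo $\hbar$, so they form a basis of $\cE_0$.

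Suppose that $f\in\bigcap_N(\cE_0+\hbar^N\cE)$. Then $f$ is a convergent series $\sum c_\alpha\chi_\alpha$. The translates of $f$ span a module of finite rank, so only finitely many $c_\alpha$ are non-zero, and $f\in\cE_0$. Hence $\cE/\cE_0$ is free. The iterated coproduct embeds $\cE/\cE_{n-1}$ in $(\cE/\cE_0)^{\otimes n}$, so $\gr\cE$ is also free.

The reduction of $\gr\cE$ modulo $\hbar$ is a commutative graded Hopf algebra over $k$, with the group algebra $k\Lambda$ in degree zero. It is reduced by Cartier's theorem, and it has no non-trivial idempotents. It is therefore the coordinate ring of a connected group scheme, and remains a domain over every extension of $k$. The minimum of $v$ on coordinates in a basis of $\gr\cE$ is now the required valuation.
\end{proof}

\begin{theorem}\label{cp}
Let $G$ satisfy Conditions~\ref{conditions}. Then statements \textup{(a), (b)} and \textup{(c)} of Theorem~\ref{main} are equivalent.
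\end{theorem}

\begin{proof}
It is clear that (b) implies (c). Assume (c), and let $A$ act on $\fd\otimes K$ through $\ell$. This module has a complete flag of submodules, which is $\UU_-$-stable by Lemma~\ref{dense}. Reducing the flag at $v$ shows that $\fl$ acts triangularly on $\fd$ over the residue field. So (a) holds.

Now assume (a), and let $P$ be a prime of $A$. Let $Z_0$ be the centre of $\Fract(A/P)$, and let $K'$ be an algebraic closure of $Z_0$. The image of $A\otimes_KK'$ in $\Fract(A/P)\otimes_{Z_0}K'$ contains $A/P$. This image has the latter ring, which is simple with centre $K'$, as an Ore localization. Replacing $K$ by $K'$, we may therefore assume that $P$ is rational.

Write $\bar A=A/P$, and write $\bar a$ for the image in $\bar A$ of $a\in H$. Let $\bar A[\Lambda]=\bigoplus_\alpha\bar Ae^\alpha$ be the group ring. The subrings $Y$, $Y'$ and $R$ constructed below have finite GK dimension, so they are Ore domains as soon as they are known to be domains.

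\textbf{Step I.} \emph{The subring $Y=\bigoplus_\alpha\overline{H_\alpha}\,e^\alpha$ of $\bar A[\Lambda]$ is good.}

By Lemma~\ref{adjoint}, the action $\lh$ makes $Y$ a comodule algebra over $E$. Its socle is $Y_0=\bigoplus Y_{\alpha,\beta}$, where $Y_{\alpha,\beta}$ is the $\chi_\beta$-eigenspace in $\overline{H_\alpha}$. This space consists of $\tau_{\alpha,\beta}$-normal elements of $\bar A$. Its non-zero elements are thus regular, and it has dimension at most one because $P$ is rational.

For non-zero $y\in Y_{\alpha,\beta}$ and $y'\in Y_{\alpha',\beta'}$, it follows that $yy'=qy'y$ for some $q\in K^\times$. So $\tau_{\alpha,\beta}$, which acts on $\bar A$ as conjugation by $y$, has $q$ as an eigenvalue. This automorphism preserves each $\cH_n$ and is the identity there modulo $\hbar$, whence $v(q-1)>0$. Inverting the homogeneous elements therefore embeds $Y_0$ in a quantum torus whose parameters satisfy $v(q_{ij}-1)>0$. By Lemmas~\ref{grE} and \ref{good}(2), the ring $\gr E\otimes Y_0$ is good. Then $Y$ is good by Lemma~\ref{good}(1),(4).

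\textbf{Step II.} \emph{Let $Y'\supseteq Y$ be spanned by the $\bar fe^\alpha$, where $f\in H$ is a $C$-eigenvector of weight $\alpha|_C$. Then $Y'$ is good.}

By Proposition~\ref{large}, each element of $Y'$ is sent into $Y$ by left multiplication by some $\bar\vartheta_Ne^{N\lambda}$. These elements lie in $Y$ and are units of $\bar A[\Lambda]$. So $Y'$ embeds in $\Fract Y$.

\textbf{Step III.} Let $T=U\times\Hom(\Lambda,K^\times)$, so that $\OO(T)=\OO(U)[\Lambda]$. Let $R\subseteq\bar A\otimes\OO(T)$ be spanned by the functions
\[u\longmapsto\overline{u\cdot a}\;e^\alpha\qquad(u\in U),\]
where $a\in H$ is a $C_s$-eigenvector of weight $\alpha|_{C_s}$. By Lemma~\ref{groups}(3), $R$ is a subalgebra which is stable under right translation by $T$, and $R\,\OO(T)=\bar A\otimes\OO(T)$. \emph{We claim that $R$ is good.}

Since $\gr\OO(U)$ is a polynomial ring, Lemma~\ref{good} reduces the claim to the same statement for $R^U$. This ring contains $Y'$. It is spanned by the elements $\bar ae^\alpha$, with $a\neq0$ as above, such that $\overline{u\cdot a}=\bar a$ for all $u\in U$.

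Fix such an $a$. Choose a basis $e_1=a,e_2,\dots,e_m$ of the $U$-module it generates, with $e_2,\dots,e_m$ spanning the same space as the elements $u\cdot a-a$. By \eqref{observable} there is an invariant $\sum e_i\otimes h_i$ with $\varepsilon(h_1)=1$. Both $h_1$ and $\sum e_ih_i$ are $U$-invariant, and the image of the latter in $\bar A$ is $\bar a\bar h_1$. This remains true if we apply an operator $\lh\xi$ to all the $h_i$ and then take a $C_s$-weight component. We obtain in this way $C$-eigenvectors $h$ such that
\[(\bar ae^\alpha)(\bar he^\gamma)\in Y',\]
where $\gamma\in\Lambda$ extends the weight of $h$. These $h$ generate $H$ as a right ideal, because $1=(h_1)_2S^{-1}((h_1)_1)$. Hence no non-zero element of $R^U$ is killed by right multiplication by all the $\bar he^\gamma$.

Treating homogeneous components one at a time, we conclude that for any $b,b'\in R^U$ with $b'\neq0$ there is $y\in Y'$ with $by\in Y'$ and $b'y\neq0$. That is, $R^U$ is a right ring of quotients of the Ore domain $Y'$. It therefore embeds in $\Fract Y'$ \cite[\S13]{Lam}, and the claim follows.

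\textbf{Step IV.} \emph{$\bar A$ is a domain.}

Because $P$ is rational, $\Fract(\bar A)\otimes K(T)$ is simple with centre $K(T)$. So $\bar A\otimes K(T)$ is a prime noetherian ring whose quotient ring has centre $K(T)$. It is generated by $R$ and this centre, so $R\setminus\{0\}$ is an Ore set in it. The torsion ideal of this Ore set contains no regular element, and hence is zero. Thus $F=\Fract R$ embeds in $\Fract(\bar A\otimes K(T))$, and the centre $Z$ of $F$ lies in $K(T)$. The simple ring $F\otimes_ZK(T)$ embeds as well, and its image contains $\bar A$.

The subfield $Z\supseteq K$ is stable under right translations. It is therefore the fixed field of a closed subgroup $T_1\subseteq T$ acting on the left \cite{AK}. Let $Z'$ be the fixed field of the identity component $T_1^\circ$. The finite group $T_1/T_1^\circ$ is abelian, so $Z'/Z$ is a Kummer extension. By Lemma~\ref{good}(3), the simple artinian ring $F\otimes_ZZ'$ has no non-zero nilpotent elements, and so it is a division ring. Finally, $T_1^\circ$ is connected and solvable, so $K(T)$ is purely transcendental over $Z'$ by Rosenlicht's cross-section theorem. Hence $F\otimes_ZK(T)$ is a domain, and (b) holds.
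\end{proof}

Together with Propositions~\ref{flat} and \ref{noeth} and Theorems~\ref{polynormal}, \ref{DME} and \ref{catenary}, this completes the proof of Theorem~\ref{main}.

\end{document}
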